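\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\wP}{\widehat{\mathbb P}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\pa}{\mathsf a}
\newcommand{\pb}{\mathsf b}
\newcommand{\pe}{\mathsf e}
\newcommand{\pp}{\mathsf p}
\newcommand{\pv}{\mathsf v}
\newcommand{\one}{\mathbf 1}
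\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\mathrm{ep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fin}{\Omega_{\rm fin}}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark#1.}}

\begin{document}
\title{Entropy production of repeated quantum measurements:\\ analyticity and phase structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We prove that the entropic pressure of a repeated measurement process on a finite quantum system is, on $]0,1[$, the maximum of finitely many real analytic functions, and that it has finitely many ergodic equilibrium measures. No chaoticity assumption is needed. Under the assumptions that were known to give differentiability, the pressure itself is real analytic. As applications, we determine the Chernoff and Hoeffding exponents without any chaoticity assumption, and we prove a Fluctuation Theorem whose rate function need not be convex. An example shows that irreducibility alone does not imply the Large Deviation Principle.}

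\tableofcontents

\section{Introduction}

\subsection{Historical perspective}

The Fluctuation Theorem of Gallavotti and Cohen~\cite{GC} was found for Gibbs measures of uniformly hyperbolic systems, whose pressure is analytic. The measures that describe repeated quantum measurements are in general not Gibbsian. Benoist, Jak\v si\'c, Pautrat and Pillet~\cite{BJPP} studied their entropy production by means of the subadditive thermodynamic formalism. Their main theorem says that, under the decoupling Assumption~(C) recalled below, the entropic pressure $e(\alpha)$ has a unique equilibrium measure and is differentiable for $\alpha\in\,]0,1[$. From this they obtained a local Large Deviation Principle (LDP) and the error exponents for testing the arrow of time. Under the stronger Assumption~(D) they proved differentiability on $\rr$, and they conjectured analyticity for positivity improving instruments.

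Cuneo, Jak\v si\'c, Pillet and Shirikyan~\cite{CJPS} later proved the global LDP under~(C), and many examples were worked out in~\cite{BCJP}. These works leave two questions open: whether $e$ is more than differentiable under~(C), and what happens when~(C) fails. We answer both.

The questions concern the pressure of a product of powers of matrix norms. For a single norm, Feng~\cite{Fe1} and Feng and K\"aenm\"aki~\cite{FK} proved differentiability in the irreducible case and reduced the general case to that one. Analyticity was proved by Guivarc'h and Le~Page~\cite{GLP} for invertible, strongly irreducible and proximal matrices, and by Hautec\oe ur~\cite{Ha} for irreducible and proximal ones. Entropy production involves two norms. For several norms, Bochi and Morris~\cite{BM} proved that there are finitely many ergodic equilibrium measures, provided all the matrices are invertible. Their method uses algebraic groups, and the greater difficulty of the singular case is noted in~\cite{Mo}. Measurements are often singular: projective ones are the basic example. Our results need neither invertibility, nor irreducibility, nor proximality.

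\subsection{Setting}

Let $\cH$ be a finite dimensional Hilbert space and $\cA$ a finite alphabet. An {\em instrument} is a family $\{\Phi_a\}_{a\in\cA}$ of completely positive maps on $\mathcal B(\cH)$ whose sum $\Phi$ is unital. We write $\Omega_T=\cA^T$ for the set of words of length $|w|=T$, $\fin$ for the monoid of all finite words, and $\Phi_w=\Phi_{w_1}\circ\cdots\circ\Phi_{w_T}$. Given a density matrix $\rho$ and an involution $\theta$ of $\cA$, set
\[
\PP(w)=\tr(\rho\,\Phi_w[\one]),\qquad \wP(w)=\PP(\Theta w),\qquad \Theta w=\theta(w_T)\cdots\theta(w_1).
\]
The two standing assumptions of~\cite{BJPP} are in force throughout.
\begin{quote}
{\bf Assumption (A)} $\Phi^\ast[\rho]=\rho>0$.

{\bf Assumption (B)} $\PP(w)>0$ if and only if $\wP(w)>0$.
\end{quote}
Then $\PP$ and $\wP$ define elements of $\cP_\phi$, the set of probability measures on $\Omega=\cA^{\mathbb N}$ invariant under the shift $\phi$. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

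The {\em entropy production} of a word with $\PP(w)>0$ is $\sigma(w)=\log(\PP(w)/\wP(w))$, and $\sigma_T(\omega)=\sigma(\omega_1\cdots\omega_T)$. By~\cite[Lemma~3.4 and Theorem~2.1]{BJPP},
\begin{equation}\label{UD}
\PP(uv)\le C\,\PP(u)\PP(v),\qquad \wP(uv)\le C\,\wP(u)\wP(v),
\end{equation}
the limit $\ep=\lim T^{-1}\mathbb E[\sigma_T]\in[0,\infty]$ exists, and $\sigma_T/T\to\ep$ almost surely if $\PP$ is ergodic. The {\em entropic pressure} is
\[
e(\alpha)=\lim_{T\to\infty}\frac1T\log\sum_{w\in\Omega_T,\ \PP(w)>0}\PP(w)^{1-\alpha}\wP(w)^\alpha .
\]
The limit exists for $\alpha\in[0,1]$. For $\alpha\in\,]0,1[$ it is the maximum over $\QQ\in\cP_\phi$ of
\[
h_\phi(\QQ)+\lim_{T\to\infty}\frac1T\sum_{w\in\Omega_T}\QQ(w)\log\big(\PP(w)^{1-\alpha}\wP(w)^\alpha\big),
\]
where $h_\phi$ is the Kolmogorov--Sinai entropy. The set of maximizers, or {\em equilibrium measures}, is denoted by $\cP_{\rm eq}(\alpha)$.

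The remaining assumptions of~\cite{BJPP} are used only where we say so.
\begin{quote}
{\bf Assumption (C)} There are $\tau\ge0$ and $c>0$ such that for all $u,v\in\fin$ some word $\xi$ with $|\xi|\le\tau$ satisfies $\PP(u\xi v)\wP(u\xi v)\ge c\,\PP(u)\PP(v)\wP(u)\wP(v)$.

{\bf Assumption (D)} There is $c>0$ such that $\PP(uv)\ge c\,\PP(u)\PP(v)$ for all $u,v\in\fin$.
\end{quote}

\subsection{Two remarks}

\noindent{\bf Remark 1.} The analytic part of the proof uses the projective transfer operators of~\cite{GLP}. The H\"older estimate of Lemma~\ref{LY} is a version, for several norms, of the one obtained for singular matrices in~\cite{BHP,Ha}. Passing to an exterior power to gain proximality is a classical device; see~\cite{BQ}. What we add is that decoupling alone makes the leading eigenvalue isolated and simple.

\rem{ 2} The algebraic part replaces an arbitrary family of matrices by finitely many decoupled ones. The use of Zariski irreducibility to find one connecting word for several norms comes from~\cite{BM}. In place of the finite group of connected components used there, we employ three tools from automata theory. These are the automaton on the irreducible components of an orbit closure, as in Bell and Smertnig~\cite{BS}, Sch\"utzenberger's bimachines~\cite{Sc}, and Simon's factorization forests~\cite{Si}.

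\subsection{Organization}

Sections~\ref{s-thermo}--\ref{s-ldp} state our results on measurement processes. Section~\ref{s-mat} states the two theorems on matrix products that underlie them. These two theorems are proved in Section~\ref{s-matproofs}, and the remaining proofs are in Section~\ref{s-epproofs}.

\section{Results}

\subsection{Thermodynamic formalism}\label{s-thermo}

Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}[{\rm (1)}]
\item There are a finite non-empty set $\cK$ and real analytic convex functions $e_\kappa:\,]0,1[\,\to\rr$, $\kappa\in\cK$, such that
\[
e(\alpha)=\max_{\kappa\in\cK}e_\kappa(\alpha),\qquad\alpha\in\,]0,1[.
\]
In particular, $e$ is real analytic on $]0,1[$ outside a set with no accumulation point in $]0,1[$.
\item For $\alpha\in\,]0,1[$ there are ergodic measures $\QQ_{\kappa,\alpha}\in\cP_\phi$ such that $\cP_{\rm eq}(\alpha)$ is the convex hull of $\{\QQ_{\kappa,\alpha}\mid e_\kappa(\alpha)=e(\alpha)\}$.
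\item Under Assumption~{\rm(C)}, $e$ is real analytic on $]0,1[$.
\item Under Assumption~{\rm(D)}, $e$ is defined and real analytic on $\rr$.
\end{enumerate}
\end{theorem}

\rem{ 1} Parts~(3) and~(4) upgrade differentiability to analyticity in Theorems~2.5 and~2.8 of~\cite{BJPP}. Positivity improving instruments satisfy~(D), so Part~(4) proves the conjecture made there after Proposition~2.9. The interval in Part~(3) cannot be enlarged, since (C) allows $e=+\infty$ outside $[0,1]$; see~\cite{CJPS,BCJP}.

\rem{ 2} Part~(1) shows that the alternative $e=-\infty$ on $]0,1[$, left open in~\cite[Theorem~2.4]{BJPP}, never occurs. Our proof gives no bound on $|\cK|$ in terms of $\dim\cH$, and it does not exclude that singular points accumulate at $0$ and $1$.

\subsection{Hypothesis testing}

A test is a set $\cT\subset\Omega_T$. Its error probabilities are $\PP(\cT^c)$ and $\wP(\cT)$. For $s\in\rr$ let
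\begin{equation}\label{MT}
M_T(s)=\min_{\cT\subset\Omega_T}\big(\PP(\cT^c)+\e^{sT}\wP(\cT)\big)=\sum_{w\in\Omega_T}\min\big(\PP(w),\e^{sT}\wP(w)\big).
\end{equation}
The Chernoff exponents $\underline c$ and $\overline c$ are the lower and upper limits of $T^{-1}\log M_T(0)$. For $r\ge0$, the upper Hoeffding exponent is
\[
\overline h(r)=\inf_{\{\cT_T\}}\Big\{\limsup_{T\to\infty}\tfrac1T\log\wP(\cT_T)\ \Big|\ \limsup_{T\to\infty}\tfrac1T\log\PP(\cT_T^c)<-r\Big\}.
\]
The lower one, $\underline h(r)$, is obtained by replacing the first $\limsup$ by $\liminf$. In~\cite[Theorems~2.12 and~2.13]{BJPP} the lower and upper exponents are shown to agree under~(C). This assumption can be dropped.

\begin{theorem}\label{testing}
There is a non-empty family $\mathfrak K$ of non-empty subsets of $\cK$ such that, for all $s\in\rr$,
\begin{equation}\label{mform}
m(s):=\lim_{T\to\infty}\frac1T\log M_T(s)=\max_{K\in\mathfrak K}\ \inf_{\alpha\in]0,1[}\Big(\alpha s+\max_{\kappa\in K}e_\kappa(\alpha)\Big).
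\end{equation}
Moreover, $\underline c=\overline c=m(0)$, and $\underline h(r)=\overline h(r)=\inf\{m(s)-s\mid m(s)<-r\}$ for all $r\ge0$.
\end{theorem}

\rem{} One may think of $\cK$ as a set of phases. The family $\mathfrak K$, defined in Section~\ref{s-cut}, lists the sets of phases that a single measurement record can visit.

\subsection{Large deviations}\label{s-ldp}

We say that $\sigma_T/T$ satisfies the LDP with the lower semicontinuous rate function $I:\rr\to[0,\infty]$ if, for all open $O$ and closed $F$,
\[
\liminf_{T\to\infty}\tfrac1T\log\PP(\sigma_T/T\in O)\ge-\inf_OI,\qquad
\limsup_{T\to\infty}\tfrac1T\log\PP(\sigma_T/T\in F)\le-\inf_FI.
\]
Instead of~(C), we ask for ergodicity and for a bound on the entropy produced by one measurement.
\begin{quote}
{\bf Assumption (E)} $\PP$ is ergodic, and there is $\Delta<\infty$ such that $|\sigma(wa)-\sigma(w)|\le\Delta$ whenever $a\in\cA$ and $\PP(wa)>0$.
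\end{quote}
This holds if $\Phi$ is irreducible and $\Phi_a[\one]>0$, $\Phi_a^\ast[\one]>0$ for all $a$. Indeed, $\PP$ is then ergodic~\cite[Theorem~1.1]{BJPP} and $\PP(wa)\asymp\PP(w)\asymp\PP(aw)$.

\begin{theorem}\label{LDP}
Under Assumption~{\rm(E)}, $\sigma_T/T$ satisfies the LDP. The rate function satisfies $I(-s)=I(s)+s$ for all $s\in\rr$, and $I(s)=-m(s)$ for $|s|<\ep$.
\end{theorem}

The maximum in Theorem~\ref{main} and the bound in Assumption~(E) cannot be dispensed with.

\begin{proposition}\label{examples}
\begin{enumerate}[{\rm (1)}]
\item There is a process with irreducible $\Phi$, satisfying~{\rm(A)}, {\rm(B)} and~{\rm(E)}, for which $e$ is not differentiable at $\frac12$, $\overline c<e(\frac12)$, and $I$ is not convex.
\item There is a process with irreducible $\Phi$, satisfying~{\rm(A)} and~{\rm(B)}, for which $\sigma_T/T$ satisfies no LDP.
\end{enumerate}
\end{proposition}

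\rem{} Under~(C) one has $\overline c=e(\frac12)$ and the rate function is convex. Theorem~\ref{LDP} therefore covers processes outside the scope of~\cite{CJPS}. It does not contain the LDP of that paper, because~(C) does not imply~(E).

\subsection{Matrix products}\label{s-mat}

A {\em matrix family} $\bA$ over $\cA$ consists of complex square matrices $A^j_a$, $a\in\cA$, $1\le j\le k$, whose size depends only on $j$. They act on row vectors, and $\|\cdot\|$ is the Euclidean operator norm. Put $A^j_w=A^j_{w_1}\cdots A^j_{w_T}$ and $\bA_w=(A^1_w,\dots,A^k_w)$. The {\em language} of $\bA$ is
\[
\cW=\{w\in\fin\mid A^j_w\ne0\text{ for all }j\},\qquad\cW_T=\cW\cap\Omega_T.
\]
Let $\varphi_\beta(w)=\prod_j\|A^j_w\|^{\beta_j}$ on $\cW$ and $\varphi_\beta=0$ elsewhere. For $\beta\in\,]0,\infty[^k$ and $\QQ\in\cP_\phi$, subadditivity gives the existence of
\[
p(\beta)=\lim_{T\to\infty}\frac1T\log\sum_{w\in\Omega_T}\varphi_\beta(w),\qquad
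F_\beta(\QQ)=h_\phi(\QQ)+\lim_{T\to\infty}\frac1T\sum_{w\in\Omega_T}\QQ(w)\log\varphi_\beta(w).
\]
The maximizers of $F_\beta$ are the equilibrium measures at $\beta$.

We say that $\bA$ is {\em decoupled with gap $\tau$} if $\cW$ contains a non-empty word and there is $c>0$ with the following property. For all $u,v\in\cW$ there is $\xi$ with $|\xi|\le\tau$ and
\begin{equation}\label{QM}
\|A^j_{u\xi v}\|\ge c\,\|A^j_u\|\,\|A^j_v\|\qquad\text{for all }j.
\end{equation}

\begin{theorem}\label{analytic}
If $\bA$ is decoupled, then $p$ is real analytic on $]0,\infty[^k$. If $\bA$ is decoupled with gap $0$, then $p$ is defined and real analytic on $\rr^k$.
\end{theorem}

\begin{theorem}\label{structure}
Let $\bA$ be any matrix family with infinite language. There are finitely many real analytic convex functions $p_\kappa$ on $]0,\infty[^k$ such that $p=\max_\kappa p_\kappa$. For each $\beta$ there are ergodic measures $\QQ_{\kappa,\beta}$ such that the equilibrium measures at $\beta$ form the convex hull of $\{\QQ_{\kappa,\beta}\mid p_\kappa(\beta)=p(\beta)\}$.
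\end{theorem}

\rem{} A non-zero irreducible family with $k=1$ is decoupled~\cite[Proposition~2.8]{Fe1}, and positive weights on the letters can be added as $1\times1$ matrices. For finitely many matrices, Theorem~\ref{analytic} thus removes the proximality assumption from~\cite{Ha}. Applied to two consecutive exterior powers, Theorem~\ref{structure} shows that Falconer's singular value pressure, where finite, is a maximum of finitely many analytic functions between any two consecutive integers. For triangular matrices, piecewise analyticity of this pressure is due to Fraser~\cite{Fr}.

\section{Matrix products: Proofs}\label{s-matproofs}

We use two results of the subadditive thermodynamic formalism. For a continuous $\psi:\Omega\to\rr$, let $S\psi(w)$ be the maximum of $\sum_{t<|w|}\psi\circ\phi^t$ on the cylinder of $w$. Define $p(\beta,\psi)$ like $p(\beta)$, with $\varphi_\beta\,\e^{S\psi}$ in place of $\varphi_\beta$.
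\begin{description}
\item[(F1)] For $\beta\in\,]0,\infty[^k$, $F_\beta$ is affine and upper semicontinuous, and $p(\beta,\psi)=\max_{\QQ\in\cP_\phi}(F_\beta(\QQ)+\QQ[\psi])$; see~\cite{CFH}.
\item[(F2)] Let $\varphi:\fin\to[0,\infty[$ be non-zero on some non-empty word. Suppose that
\[
\varphi(uv)\le C\varphi(u)\varphi(v),\qquad\max_{|\xi|\le\tau}\varphi(u\xi v)\ge c\,\varphi(u)\varphi(v).
\]
Then its pressure $p$ is finite, and $\varphi$ has a unique equilibrium measure $\QQ$. This measure is ergodic and $\QQ(w)\asymp\e^{-|w|p}\varphi(w)$ for non-empty $w$; see~\cite[Theorem~5.5]{Fe2}.
\end{description}

\subsection{Proof of Theorem~\ref{analytic}}

We treat both statements together. In Case~I, $\bA$ is decoupled and $\Sigma=\,]0,\infty[^k$. In Case~II, the gap is $0$ and $\Sigma=\rr^k$. In that case we delete the letters outside $\cW$, after which $\cW=\fin$. In both cases (F2) applies to $\varphi_\beta$ for all $\beta\in\Sigma$. Hence $p$ is finite and convex on $\Sigma$, and so it is continuous.

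Let $s_1\ge s_2\ge\cdots$ denote singular values, completed by zeros. For $w\in\cW$ put
\[
\delta_j(w)=\frac{s_2(A^j_w)}{s_1(A^j_w)}=\frac{\|\wedge^2A^j_w\|}{\|A^j_w\|^2},\qquad\delta(w)=\max_j\delta_j(w).
\]
We may assume that
\begin{equation}\label{prox}
\inf_{w\in\cW}\delta_j(w)=0\qquad\text{for each }j.
\end{equation}
Indeed, let $r_j$ be the largest $r$ with $\inf_{\cW}s_r(A^j_w)/s_1(A^j_w)>0$. Then $\|\wedge^{r_j}A^j_w\|\asymp\|A^j_w\|^{r_j}$ on $\cW$. So the family $(\wedge^{r_j}A^j)_j$ has the same language and is decoupled with the same gap, and its pressure at $(\beta_j/r_j)_j$ is $p(\beta)$. Its ratios $\delta_j$ are $s_{r_j+1}(A^j_w)/s_{r_j}(A^j_w)$, which have infimum $0$.

Fix $\beta\in\Sigma$ and $\gamma\in\,]0,1]$, with $2\gamma<\min_j\beta_j$ in Case~I. Write $\varphi=\varphi_\beta$ and $\lambda=\e^{p(\beta)}$, and let $\QQ$ be the measure given by~(F2). Then $Z_n:=\sum_{\cW_n}\varphi\asymp\lambda^n$.

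\begin{lemma}\label{gap}
The sums $R_n=\sum_{w\in\cW_n}\varphi(w)\delta(w)^\gamma$ satisfy $\limsup R_n^{1/n}<\lambda$.
\end{lemma}

\begin{proof}
Fix $j$, and let $\chi=\varphi\,\delta_j^\gamma$ on $\cW$ and $\chi=0$ elsewhere. Then $\chi(w)=\varphi_{\beta'}(w)\|\wedge^2A^j_w\|^\gamma$, where $\beta'\in\Sigma$ is obtained from $\beta$ by subtracting $2\gamma$ from $\beta_j$. Hence $\chi(uv)\le C_0\chi(u)\chi(v)$. With $Y_n=\sum_{\Omega_n}\chi$, the sequence $C_0Y_n$ is submultiplicative, so it suffices to find $n\ge1$ with $C_0Y_n<\lambda^n$.

Suppose there is none. Let $\nu_n$ be a probability measure on $\Omega$ whose marginal on $\Omega_n$ is $\chi/Y_n$. For $t+|w|\le n$,
\[
(\nu_n\circ\phi^{-t})(w)\le C_0^2\,Z_t\,\chi(w)\,Z_{n-t-|w|}/Y_n\le C\lambda^{-|w|}\chi(w).
\]
A limit point $\nu$ of $n^{-1}\sum_{t<n}\nu_n\circ\phi^{-t}$ is invariant, and $\nu(w)\le C\lambda^{-|w|}\chi(w)\le C'\QQ(w)$ for all $w$. Since $\QQ$ is ergodic, $\nu=\QQ$. Thus $\varphi\le C\chi$, which contradicts~\eqref{prox}.
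\end{proof}

We represent points of projective space by unit row vectors. In Case~I, let $X^j$ be the whole projective space on which $A^j$ acts. In Case~II, let $\mathcal N^j$ be the closure of $\{A^j_w/\|A^j_w\|\mid w\in\fin\}$, and let $X^j$ be the set of row spaces of its rank one elements. This set is compact, and non-empty by~\eqref{prox}. Every $N\in\mathcal N^j$ satisfies $\|NA^j_w\|\ge c\|A^j_w\|$ and $NA^j_w/\|NA^j_w\|\in\mathcal N^j$. Hence in Case~II the set $X^j$ is invariant, and
\begin{equation}\label{caseII}
c\|A^j_w\|\le|xA^j_w|\le\|A^j_w\|,\qquad x\in X^j.
\end{equation}

Give $X=\prod_jX^j$ the metric $d(x,y)=\max_j|x^j\wedge y^j|$. Let $C^\gamma$ be the space of $\gamma$-H\"older functions on $X$, with seminorm $[f]$ and norm $\|f\|_\infty+[f]$. For $z$ in a small complex neighborhood of $\beta$, set
\[
K_{z,w}f(x)=\prod_j|x^jA^j_w|^{z_j}\,f(x\cdot w),\qquad\cL_z=\sum_{a\in\cA}K_{z,a}.
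\]
Here $x\cdot w$ is the point with coordinates $x^jA^j_w/|x^jA^j_w|$, and $K_{z,w}f(x)=0$ if some $x^jA^j_w$ vanishes. Then $\cL_z^n=\sum_{w\in\cW_n}K_{z,w}$.

\begin{lemma}\label{LY}
Uniformly in $w\in\cW$ and in $z$ near $\beta$,
\[
\|K_{z,w}f\|_\infty\le C\varphi_{\re z}(w)\|f\|_\infty,\qquad
[K_{z,w}f]\le C\varphi_{\re z}(w)\big(\|f\|_\infty+\delta(w)^\gamma[f]\big).
\]
\end{lemma}

\begin{proof}
The first bound is clear, using~\eqref{caseII} in Case~II. For the second, it suffices to compare points $x,y$ that differ only in the coordinate $j$. Set $a=|x^jA^j_w|/\|A^j_w\|$ and $b=|y^jA^j_w|/\|A^j_w\|$, and assume $a\le b$. Then $b-a\le\sqrt2\,d(x,y)$, and $d(x\cdot w,y\cdot w)\le\delta_j(w)d(x,y)/(ab)$ when both points are defined. Hence
\[
|K_{z,w}f(x)-K_{z,w}f(y)|\le C\varphi_{\re z}(w)\Big(|b^{z_j}-a^{z_j}|\,\|f\|_\infty+a^{\re z_j-2\gamma}\delta(w)^\gamma d(x,y)^\gamma[f]\Big),
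\]
where the second term is absent if $a=0$. In Case~I, $\re z_j>2\gamma$ and $b\le1$. In Case~II, $c\le a\le b\le1$. In both cases $a^{\re z_j-2\gamma}\le C$ and
\[
|b^{z_j}-a^{z_j}|\le C\int_a^bt^{\gamma-1}\,{\rm d}t\le C'(b-a)^\gamma.\qedhere
\]
\end{proof}

Thus $\cL_z$ is locally uniformly bounded on $C^\gamma$. Each function $z\mapsto\cL_zf(x)$ is holomorphic, so Cauchy's formula shows that $z\mapsto\cL_z$ is holomorphic in operator norm. We drop the index $z$ when $z=\beta$.

\begin{lemma}\label{simple}
$\lambda$ is an isolated, algebraically simple eigenvalue of $\cL$ on $C^\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LY}, $\|\cL^nf\|_\infty+[\cL^nf]\le C\lambda^n\|f\|_\infty+CR_n[f]$. The unit ball of $C^\gamma$ is compact in the uniform norm, so Hennion's theorem~\cite{He} bounds the essential spectral radius of $\cL$ by $\liminf R_n^{1/n}<\lambda$. The operators $\lambda^{-n}\cL^n$ are uniformly bounded, so there is no Jordan block at $\lambda$. It remains to prove that $\ker(\cL-\lambda)$ has dimension one.

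Let $h\ge0$ be a uniform limit point of the Ces\`aro means of $\lambda^{-n}\cL^n1$. Then $h\in C^\gamma$ and $\cL h=\lambda h$. Let $\mu$ be the product of the unitarily invariant probability measures in Case~I, and a point mass in Case~II. Then $\int\cL^n1\,{\rm d}\mu\ge cZ_n$, so $h\ne0$. By positivity of $\cL$, every $f\in\ker(\cL-\lambda)$ satisfies $|f|\le\|f\|_\infty h$.

We claim that every $g\ge0$ in $\ker(\cL-\lambda)$ satisfies
\begin{equation}\label{harnack}
g(x)\ge c\,h(x)g(y),\qquad x,y\in X.
\end{equation}
This completes the proof. Indeed, let $f\in\ker(\cL-\lambda)$ be real, and let $t$ be the largest number with $g=f-th\ge0$. If $g\ne0$, then~\eqref{harnack} contradicts the maximality of $t$.

In Case~II, \eqref{caseII} gives $d(x\cdot w,y\cdot w)\le C\delta(w)$, and therefore
\[
K_wg(x)\ge cK_wg(y)-C\varphi(w)\delta(w)^\gamma[g].
\]
Sum over $\cW_n$, divide by $\lambda^n$, and let $n\to\infty$. By Lemma~\ref{gap}, $g(x)\ge cg(y)$, which implies~\eqref{harnack}.

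In Case~I, write $A^j_w/\|A^j_w\|=\ell^j_wr^j_w+O(\delta(w))$ with a unit column $\ell^j_w$ and a unit row $r^j_w$. For $u,v\in\cW_n$ choose $\xi$ as in~\eqref{QM}. Then $|r^j_uA^j_\xi\ell^j_v|\ge c-O(\delta(u)+\delta(v))$. The extension of $g$ to tuples of vectors that is homogeneous of degree $\beta_j$ in the $j$-th vector is uniformly continuous on bounded sets. Consequently,
\begin{align*}
\frac{K_{u\xi v}g(x)}{\varphi(u)\varphi(v)}&=g(r_v)\prod_j|x^j\ell^j_u|^{\beta_j}|r^j_uA^j_\xi\ell^j_v|^{\beta_j}+o(1)\ge c\,g(r_v)\prod_j|x^j\ell^j_u|^{\beta_j}+o(1),\\
\frac{K_u1(x)}{\varphi(u)}&=\prod_j|x^j\ell^j_u|^{\beta_j}+o(1),\qquad\frac{K_vg(y)}{\varphi(v)}\le g(r_v)+o(1).
\end{align*}
The terms $o(1)$ are bounded and tend to zero uniformly as $\delta(u)+\delta(v)\to0$. It follows that
\[
K_{u\xi v}g(x)\ge c\,K_u1(x)\,K_vg(y)+\varphi(u)\varphi(v)\,o(1).
\]
Sum over $u,v\in\cW_n$. The words $u\xi v$ are distinct, and by Lemma~\ref{gap} the errors add up to $o(\lambda^{2n})$ as $n\to\infty$. We get
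\[
\sum_{i=0}^\tau\lambda^{2n+i}g(x)\ge c\,\cL^n1(x)\,\lambda^ng(y)-o(\lambda^{2n}).
\]
Since $\cL^n1\ge\lambda^nh/\|h\|_\infty$, this proves~\eqref{harnack}.
\end{proof}

By analytic perturbation theory~\cite[Chapter~VII]{Ka}, for $z$ near $\beta$ the spectrum of $\cL_z$ in a small disc around $\lambda$ is a single point $\lambda(z)$, holomorphic in $z$. For real $z$ near $\beta$, Lemma~\ref{simple} applies at $z$ with the same $\gamma$, so $\e^{p(z)}$ is an eigenvalue of $\cL_z$. As $p$ is continuous, $\e^{p(z)}=\lambda(z)$. This proves Theorem~\ref{analytic}.\qed

\subsection{Components}\label{s-comp}

From now on $\bA$ is an arbitrary family with infinite language, and $D$ bounds the size of its matrices. We call a subset of a complex vector space {\em irreducible} if its Zariski closure is. Products and linear images of irreducible sets are irreducible. We shall repeatedly use the following fact. If finitely many polynomial maps are each not identically zero on an irreducible set, then that set contains a point at which none of them vanishes.

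\begin{lemma}\label{semigroups}
There are a finite family $\mathfrak S$ of semigroups of non-empty words and a morphism $\eta_\ast$ from $\fin$ to a finite monoid such that:
\begin{enumerate}[{\rm (1)}]
\item Each $\cS\in\mathfrak S$ has the form $\eta^{-1}(f)$, where $\eta$ is a morphism to a finite monoid and $f^2=f$.
\item For each $\cS\in\mathfrak S$, the set $\bA(\cS)=\{\bA_t\mid t\in\cS\}$ is irreducible.
\item For each idempotent $f$, the non-empty words of $\eta_\ast^{-1}(f)$ all lie in one member of $\mathfrak S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a morphism onto a finite monoid, and let $Z_f$ be the Zariski closure of $\bA(\eta^{-1}(f))$. Consider the finite set of pairs $(f,Y)$ with $Y$ an irreducible component of $Z_f$. For each pair and each letter $a$, choose an irreducible component $Y'$ of $Z_{f\eta(a)}$ containing $Y\bA_a$, and set $(f,Y)\cdot a=(f\eta(a),Y')$. Let $\eta'(w)$ be the transformation of the set of pairs induced by the word $w$. This defines a morphism $\eta'$ onto a finite monoid.

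Let $Y_0$ be an irreducible component of $Z_1$ containing the identity. Then $(1,Y_0)\cdot w=(\eta(w),Y)$ with $\bA_w\in Y$. So every fiber of $\eta'$ lies in some fiber $\eta^{-1}(f)$, and $\bA$ maps it into a single irreducible component of $Z_f$.

Let $\eta_0$ be the morphism that records whether a word is empty, and put $\eta_{n+1}=\eta_n'$. Form a tree whose nodes at level $n$ are the fibers of $\eta_n$ that consist of non-empty words and are closed under concatenation. The parent of a node is the node of the previous level that contains it. Call a node $\cS$ bad if $\bA(\cS)$ is not irreducible. The closure of $\bA(\cS)$ strictly decreases when we pass from a bad node to a child. The Zariski topology is Noetherian, so no infinite branch consists of bad nodes. By K\"onig's lemma, there is $n$ such that every node of level $n$ is contained in a node of level at most $n$ that is not bad. Let $\mathfrak S$ be the set of these nodes, and let $\eta_\ast=\eta_n$.
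\end{proof}

For $\cS\in\mathfrak S$, the linear span $L^j_\cS$ of $\{A^j_t\mid t\in\cS\}$ is an algebra. By Wedderburn's principal theorem~\cite[Section~11.6]{Pi} it has a decomposition, which we fix once and for all,
\[
L^j_\cS=\rad L^j_\cS\oplus M_1\oplus\cdots\oplus M_q,\qquad0\le q\le D.
\]
Here the $M_i$ are subalgebras isomorphic to full matrix algebras, $M_iM_{i'}=0$ for $i\ne i'$, and the radical is an ideal whose $D$-th power is zero. The projections onto the $M_i$ are homomorphisms.

A {\em component} $\kappa$ consists of a semigroup $\cS_\kappa\in\mathfrak S$ and, for each $j$, one simple summand $M^j_\kappa$ of $L^j_\kappa:=L^j_{\cS_\kappa}$. Let $\cK$ be the finite set of components. We denote by $\pi^j_\kappa$ the projection onto $M^j_\kappa$ and by $E^j_\kappa$ the unit of $M^j_\kappa$, and we put
\[
g^j_\kappa(t)=\pi^j_\kappa(A^j_t),\qquad t\in\cS_\kappa.
\]
The next result shows that each component is described by a decoupled family.

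\begin{proposition}\label{model}
For each $\kappa\in\cK$ there are a finite directed graph with edges labeled by $\cA$ and a decoupled family $\bB$ over its set of edges such that:
\begin{enumerate}[{\rm (1)}]
\item The language of $\bB$ consists of paths, and the number of paths with a given label is bounded.
\item Every $t\in\cS_\kappa$ labels a path $\pp$ with $\|B^j_\pp\|\asymp\|g^j_\kappa(t)\|$ for all $j$.
\item If $\pp$ is in the language of $\bB$ and has label $w$, there are words $\xi,\xi'$ of bounded length such that $\xi w\xi'\in\cS_\kappa$ and $\|g^j_\kappa(\xi w\xi')\|\ge c\|B^j_\pp\|$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index $\kappa$ and identify $M^j$ with the algebra of $d_j\times d_j$ matrices. Write $\cS=\eta^{-1}(f)$ with $\eta:\fin\to F$.

{\em Step 1: a first graph.} Take the vertex set $F\times F$. For all $l,r\in F$ and $a\in\cA$, draw an edge labeled $a$ from $(l,\eta(a)r)$ to $(l\eta(a),r)$. A path is determined by its label, the first coordinate of its origin, and the second coordinate of its end. Let $\Gamma_0$ be the strongly connected component of $o=(f,f)$. The loops at $o$ are identified, through their labels, with
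\[
\cS'=\{w\mid f\eta(w)=f=\eta(w)f\}.
\]
The semigroup $\cS$ is a two-sided ideal of $\cS'$. So for $w\in\cS'$ the matrices $E^jA^j_w$ and $A^j_wE^j$ lie in $L^j$, and both are mapped by $\pi^j$ to
\[
g^j(w):=\pi^j(E^jA^j_wE^j).
\]
This extends $g^j$ to $\cS'$. The extension is multiplicative, since $g^j(uv)=\pi^j(E^jA^j_u)\,\pi^j(A^j_vE^j)$.

{\em Step 2: linear maps on the edges.} For a vertex $q$ of $\Gamma_0$, consider functions on the set of paths $\pb:q\to o$ with values in $\cc^{d_j}$. Let $U^j_q$ be the span of the functions $\pb\mapsto xg^j(\pa\pb)$, where $x\in\cc^{d_j}$ and $\pa:o\to q$. These depend bilinearly on $(x,A^j_\pa)$, so $U^j_q$ is finite dimensional. A path $\pp:q\to q'$ defines a linear map $G^j_\pp:U^j_q\to U^j_{q'}$ by $(uG^j_\pp)(\pb)=u(\pp\pb)$. Evaluation at the empty path identifies $U^j_o$ with $\cc^{d_j}$, and then $G^j_\pp=g^j(\pp)$ for loops at $o$.

{\em Step 3: a second graph.} Let $X_q\subset\prod_jU^j_q$ and $X_q^\ast\subset\prod_j(U^j_q)^\ast$ be the Zariski closures of
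\[
\Big\{(x^jG^j_\pa)_j\ \Big|\ x\in\prod_jU^j_o,\ \pa:o\to q\Big\}\quad\text{and}\quad
\Big\{(G^j_\pb y^j)_j\ \Big|\ y\in\prod_j(U^j_o)^\ast,\ \pb:q\to o\Big\}.
\]
Let $\pe:q\to q'$ be an edge. For each irreducible component $Y$ of $X_q$, choose an irreducible component $Y\cdot\pe$ of $X_{q'}$ containing $YG_\pe$. For each irreducible component $Y^\ast$ of $X^\ast_{q'}$, choose an irreducible component $\pe\cdot Y^\ast$ of $X^\ast_q$ containing $G_\pe Y^\ast$.

The vertices of the graph $\Gamma$ are the triples formed by a vertex $q$ of $\Gamma_0$ and irreducible components of $X_q$ and of $X_q^\ast$. Its edges are
\[
(q,Y,\pe\cdot Y^\ast)\longrightarrow(q',Y\cdot\pe,Y^\ast),
\]
and they carry the label of $\pe$. A path of $\Gamma_0$ has exactly one lift with prescribed initial $Y$ and final $Y^\ast$. Since $X_o$ and $X_o^\ast$ are whole vector spaces, there is only one vertex $\tilde o$ over $o$. Hence loops at $\tilde o$ correspond bijectively to loops at $o$.

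For $\pv=(q,Y,Y^\ast)$, let $\langle Y\rangle^j$ be the span of the $j$-th coordinates of the points of $Y$, and define $\langle Y^\ast\rangle^j$ likewise. Let $W^j_\pv$ be the quotient of $\langle Y\rangle^j$ by the subspace of vectors annihilated by $\langle Y^\ast\rangle^j$. By our choices, $G^j_\pe$ induces a map between these quotients along each edge of $\Gamma$. Extending these maps by zero to $\bigoplus_\pv W^j_\pv$ defines $\bB$. Since $W^j_{\tilde o}=U^j_o$, Parts~(1) and~(2) hold.

{\em Step 4: decoupling.} Let $\pv=(q,Y,Y^\ast)$, and let $x^j\in\langle Y\rangle^j$ represent a non-zero vector of $W^j_\pv$ for each $j$. None of the functions $y\mapsto x^jy^j$ vanishes identically on $Y^\ast$. Consider the points of $Y^\ast$ at which none of them vanishes and which lie on no other irreducible component of $X^\ast_q$. They form a non-empty Zariski open subset of $X_q^\ast$, so one of them has the form $G_\pb y$. As $G_\pb y\in\pb\cdot X_o^\ast$, we have $\pb\cdot X_o^\ast=Y^\ast$. Thus $\pb$ lifts to a path from $\pv$ to $\tilde o$, and $x^jB^j_\pb\ne0$ for all $j$.

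The same argument applies to $Y$. For any vertex $\pv'$ and non-zero linear forms $y^j$ on $W^j_{\pv'}$, it gives a path $\pa:\tilde o\to\pv'$ with $B^j_\pa y^j\ne0$ for all $j$. Finally, $g^j(\cS)$ spans $M^j$ and $\bA(\cS)$ is irreducible. So there is one $t\in\cS$ such that
\[
x^jB^j_\pb\,g^j(t)\,B^j_\pa y^j\ne0\qquad\text{for all }j.
\]
In particular, some $t_0\in\cS$ labels a loop at $\tilde o$ that belongs to the language of $\bB$.

It follows that, for any linear maps $N^j$ into $W^j_\pv$ and $N'^j$ out of $W^j_{\pv'}$ of norm one, some path $\pp:\pv\to\pv'$ satisfies $N^jB^j_\pp N'^j\ne0$ for all $j$. By compactness, finitely many paths suffice, with a uniform lower bound on these norms. So $\bB$ is decoupled.

To obtain Part~(3), use~\eqref{QM} twice to attach the loop $t_0$ at both ends of $\pp$. The result is a loop at $\tilde o$ whose label lies in $t_0\cS't_0\subset\cS$.
\end{proof}

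Let $p_\kappa(\beta)$ be the pressure of this family $\bB$. It is convex, and real analytic on $]0,\infty[^k$ by Theorem~\ref{analytic}. Let $p_\kappa(\beta,\psi)$ be the pressure of $\bB$ with the potential obtained by composing $\psi$ with the labeling. Let $\QQ_{\kappa,\beta}\in\cP_\phi$ be the image under the labeling of the unique equilibrium measure of $\bB$ at $\beta$. It is ergodic.

Part~(3) gives $\|B^j_\pp\|\le C\|A^j_w\|$ on the language of $\bB$, so Part~(1) yields
\begin{equation}\label{lower}
p_\kappa(\beta,\psi)\le p(\beta,\psi).
\end{equation}
Let $b$ bound $|\xi|+|\xi'|$ in Part~(3). Let $\cS_\kappa[n]$ be the set of $t\in\cS_\kappa$ with $n\le|t|\le n+b$ and $g^j_\kappa(t)\ne0$ for all $j$. The proposition and~(F2) give, for fixed $\beta$,
\begin{equation}\label{window}
\sum_{t\in\cS_\kappa[n]}\prod_j\|g^j_\kappa(t)\|^{\beta_j}\asymp\e^{np_\kappa(\beta)},\qquad n\ge1.
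\end{equation}

\subsection{Cutting and gluing words}\label{s-cut}

Let $J^j_\kappa$ be the span of $L^j_\kappa E^j_\kappa L^j_\kappa$. It is a two-sided ideal of $L^j_\kappa$ containing $M^j_\kappa$. A sequence of components $(\kappa_1,\dots,\kappa_l)$, $l\ge1$, is {\em admissible} if there are words $v_1,\dots,v_{l-1}$ such that
\begin{equation}\label{adm}
J^j_{\kappa_1}A^j_{v_1}J^j_{\kappa_2}\cdots A^j_{v_{l-1}}J^j_{\kappa_l}\ne\{0\}\qquad\text{for all }j.
\end{equation}
We define $\mathfrak K$ as the family of the sets $\{\kappa_1,\dots,\kappa_l\}$ that arise from admissible sequences. We shall show that every long word can be cut along an admissible sequence, and that pieces can be glued along any admissible sequence.

For $\zeta\in\,]0,1[$, a {\em $\zeta$-run} is a product $t_1\cdots t_n$ of words from one semigroup $\cS\in\mathfrak S$ such that $|t_i|\le\zeta|t_1\cdots t_n|$ for all $i$. We call the $t_i$ its pieces.

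\begin{lemma}\label{runs}
For all $\zeta,\zeta'\in\,]0,1[$ there is $N$ such that every word $w$ is a product of at most $N$ factors, in which the factors that are not $\zeta$-runs have total length at most $\zeta'|w|+N$.
\end{lemma}

\begin{proof}
Let $\mathcal F_0=\cA$. Let $\mathcal F_{h+1}$ consist of the words of $\mathcal F_h$, the products of two of them, and the products of any number of them that have the same idempotent image under $\eta_\ast$. Simon's theorem~\cite{Si} says that some $\mathcal F_h$ contains all non-empty words. We prove the lemma for $w\in\mathcal F_h$ by induction on $h$. Letters and products of two words are immediate.

Let $w=t_1\cdots t_n$, where the $t_i\in\mathcal F_h$ have the same idempotent image. By Lemma~\ref{semigroups} they lie in one $\cS\in\mathfrak S$. If a string of consecutive $t_i$ is not a $\zeta$-run, extract its longest piece. This leaves at most two strings, whose total length is at most $1-\zeta$ times that of the original string. Starting from $w$, perform $q$ rounds of this operation, where $(1-\zeta)^q\le\zeta'/2$. We obtain at most $2^q$ strings and at most $2^q$ extracted pieces. The strings that are not $\zeta$-runs have total length at most $\zeta'|w|/2$. Now apply the induction hypothesis, with $\zeta'/2$, to the extracted pieces.
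\end{proof}

\begin{proposition}\label{cut}
For each $\epsilon>0$ there is $l_0$ such that, for large $T$, every $w\in\cW_T$ has a factorization $w=u_0r_1u_1\cdots r_lu_l$ with the following properties. We have $1\le l\le l_0$ and $\sum_i|u_i|\le\epsilon T$. There is an admissible sequence $(\kappa_1,\dots,\kappa_l)$ such that $r_i\in\cS_{\kappa_i}$ and
\[
\|A^j_w\|\le\e^{\epsilon T}\prod_{i=1}^l\|g^j_{\kappa_i}(r_i)\|\qquad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{runs} with a small $\zeta=\zeta'<1/(kD)$. For large $T$ there is at least one run. Fix $j$. For each piece $t$ of each run, write $A^j_t$ as the sum of its projections on the simple summands and on the radical of the corresponding algebra $L^j_\cS$. Expand the product $A^j_w$ accordingly.

In a non-zero term, each run has fewer than $D$ factors from the radical, and adjacent simple factors in a run come from the same summand. So there are at most $((T+1)D)^{DN}$ non-zero terms. Let $H^j$ be one of largest norm. Then $H^j\ne0$ and $\|A^j_w\|\le((T+1)D)^{DN}\|H^j\|$.

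Mark each piece that contributes a radical factor to at least one of $H^1,\dots,H^k$. A run has at most $kD$ marked pieces and more than $kD$ pieces in all. Let $r_1,\dots,r_l$ be the maximal strings of unmarked pieces within the runs. Then $1\le l\le N(kD+1)$, and the rest of $w$ has length at most $(kD+1)\zeta T+N$.

The contribution of $r_i$ to $H^j$ is the projection of $A^j_{r_i}$ on one simple summand. These summands, for $j=1,\dots,k$, define $\kappa_i$, and the contribution is $g^j_{\kappa_i}(r_i)$. There are at most $N(kD+1)$ other factors in $H^j$, and one that comes from a word $u$ has norm at most $C^{1+|u|}$, with $C$ independent of $\zeta$. The stated bounds follow for small $\zeta$ and large $T$.

It remains to check admissibility. Each maximal string of marked pieces in a run is adjacent to some $r_i$ of the same run. Its contribution to $H^j$ lies in $L^j_{\kappa_i}$, so it can be absorbed in the ideal $J^j_{\kappa_i}$. Hence $H^j\in A^j_{v_0}J^j_{\kappa_1}A^j_{v_1}\cdots J^j_{\kappa_l}A^j_{v_l}$, where the $v_i$ are the possibly empty parts of $w$ outside the runs. They do not depend on $j$, and $H^j\ne0$. This gives~\eqref{adm}.
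\end{proof}

In particular, $\cK$ and $\mathfrak K$ are not empty. For $K\in\mathfrak K$, let $\cW_T^{K,\epsilon}$ be the set of words of $\cW_T$ that have such a factorization with $\{\kappa_1,\dots,\kappa_l\}=K$. Then
\begin{equation}\label{upper}
\limsup_{T\to\infty}\frac1T\log\sum_{w\in\cW_T^{K,\epsilon}}\varphi_\beta(w)\e^{S\psi(w)}\le\max_{\kappa\in K}p_\kappa(\beta,\psi)+C\epsilon,
\end{equation}
where $C$ depends on $\beta$ and $\psi$ but not on $\epsilon$. Indeed, there are polynomially many choices for the $\kappa_i$ and the lengths of the factors, and at most $|\cA|^{\epsilon T}$ choices for the $u_i$. The function $S\psi$ is subadditive. By Proposition~\ref{model}\,(2) and the uniform continuity of $\psi$, the sum over the words $r_i$ of length $n_i\le T$ is at most $\exp(n_ip_{\kappa_i}(\beta,\psi)+o(T))$. Finally, $(1-\epsilon)T\le\sum_in_i\le T$.

\begin{proposition}\label{glue}
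Let $(\kappa_1,\dots,\kappa_l)$ be admissible. There are $c>0$ and $\tau$ such that for all $r_i\in\cS_{\kappa_i}$ one can find words $\xi_0,\dots,\xi_l$ of length at most $\tau$ with
\[
\|A^j_{\xi_0r_1\xi_1\cdots r_l\xi_l}\|\ge c\prod_{i=1}^l\|g^j_{\kappa_i}(r_i)\|\qquad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Take $v_i$ as in~\eqref{adm}. Put $\Lambda^j=\bigotimes_iL^j_{\kappa_i}$, $\Pi^j=\bigotimes_i\pi^j_{\kappa_i}$ and $E^j=\bigotimes_iE^j_{\kappa_i}$. For $\mathbf t=(t_i,t_i')_i\in\prod_i(\cS_{\kappa_i}\times\cS_{\kappa_i})$, define a linear map on $\Lambda^j$ by
\[
\Psi^j_{\mathbf t}(x_1\otimes\cdots\otimes x_l)=(A^j_{t_1}x_1A^j_{t_1'})\,A^j_{v_1}\,(A^j_{t_2}x_2A^j_{t_2'})\cdots A^j_{v_{l-1}}\,(A^j_{t_l}x_lA^j_{t_l'}).
\]
The common kernel $\mathcal I^j=\bigcap_{\mathbf t}\ker\Psi^j_{\mathbf t}$ is a two-sided ideal of $\Lambda^j$, because each $\cS_{\kappa_i}$ is a semigroup whose image spans $L^j_{\kappa_i}$. By~\eqref{adm}, $E^j\notin\mathcal I^j$.

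We claim that $\Pi^j(\mathcal I^j)=0$. Otherwise $\Pi^j(\mathcal I^j)$ is the whole simple algebra $\bigotimes_iM^j_{\kappa_i}$, and $\Pi^j(x)=E^j$ for some $x\in\mathcal I^j$. Then $E^jxE^j=E^j-y$ with $y\in E^j\Lambda^jE^j\cap\ker\Pi^j$. Since
\[
E^j_\kappa L^j_\kappa E^j_\kappa=M^j_\kappa\oplus E^j_\kappa(\rad L^j_\kappa)E^j_\kappa,
\]
this intersection is a sum of $l$ nilpotent ideals of $E^j\Lambda^jE^j$. So $y$ is nilpotent, and $E^j=(E^j-y)(E^j+y+y^2+\cdots)\in\mathcal I^j$, a contradiction. The claim gives $\|\Pi^j(x)\|\le C\|x\|_{\Lambda^j/\mathcal I^j}$.

Let $x^j$ be a unit vector of $\Lambda^j/\mathcal I^j$ for each $j$. Each map $\mathbf t\mapsto\Psi^j_{\mathbf t}(x^j)$ is given by a polynomial that is not identically zero on the irreducible set $\prod_i(\bA(\cS_{\kappa_i})\times\bA(\cS_{\kappa_i}))$. Hence one $\mathbf t$ makes all of them non-zero. By compactness and homogeneity, there is a finite set of $\mathbf t$ such that, for any $x^1,\dots,x^k$, one of its elements satisfies
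\[
\|\Psi^j_{\mathbf t}(x^j)\|\ge c\|x^j\|_{\Lambda^j/\mathcal I^j}\ge c'\|\Pi^j(x^j)\|\qquad\text{for all }j.
\]
Apply this to $x^j=\bigotimes_iA^j_{r_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{structure}}

Combining~\eqref{lower} with~\eqref{upper} and letting $\epsilon\downarrow0$, we obtain
\begin{equation}\label{maxpsi}
p(\beta,\psi)=\max_{\kappa\in\cK}p_\kappa(\beta,\psi)
\end{equation}
for all continuous $\psi$. The case $\psi=0$ is the first assertion.

By~(F1), the right derivative of $t\mapsto p(\beta,t\psi)$ at $0$ is the maximum of $\QQ[\psi]$ over the equilibrium measures at $\beta$. One inequality is immediate. The other holds because, by upper semicontinuity, any limit point as $t\downarrow0$ of maximizers for $t\psi$ is an equilibrium measure. For the same reason, the right derivative of $t\mapsto p_\kappa(\beta,t\psi)$ at $0$ is $\QQ_{\kappa,\beta}[\psi]$. So~\eqref{maxpsi} gives
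\[
\max\{\QQ[\psi]\mid F_\beta(\QQ)=p(\beta)\}=\max\{\QQ_{\kappa,\beta}[\psi]\mid p_\kappa(\beta)=p(\beta)\}.
\]
Two compact convex sets of measures with the same support function are equal, and the second assertion follows.\qed

\section{Entropy production: Proofs}\label{s-epproofs}

Let $A^1_a$ and $A^2_a$ be the matrices of $\Phi_a$ and $\Phi^\ast_{\theta(a)}$ in an orthonormal basis of $\mathcal B(\cH)$ for the Hilbert--Schmidt product. Then $A^2_w=(A^1_{\Theta w})^\ast$. The norm of a completely positive map $\Psi$ on the $C^\ast$-algebra $\mathcal B(\cH)$ is $\|\Psi[\one]\|$. Since $\rho>0$ and all norms are equivalent,
\begin{equation}\label{compare}
\PP(w)\asymp\|A^1_w\|,\qquad\wP(w)\asymp\|A^2_w\|.
\end{equation}

\subsection{Proof of Theorem~\ref{main}}

By~\eqref{compare}, $e(\alpha)=p(1-\alpha,\alpha)$, and $\cP_{\rm eq}(\alpha)$ is the set of equilibrium measures at $(1-\alpha,\alpha)$. By~(B), the language is infinite. Parts~(1) and~(2) follow from Theorem~\ref{structure}, with $e_\kappa(\alpha)=p_\kappa(1-\alpha,\alpha)$. For the last assertion of Part~(1), note that the points at which two distinct functions $e_\kappa$ agree cannot accumulate in $]0,1[$.

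For $u,v\in\cW$, the ratio $\PP(u\xi v)/(\PP(u)\PP(v))$ and the corresponding ratio for $\wP$ are bounded above by~\eqref{UD}. Under~(C) their product is bounded below for a suitable $\xi$, so each of them is. Hence $\bA$ is decoupled. Assumption~(D) passes from $\PP$ to $\wP$, and so makes $\bA$ decoupled with gap $0$. Parts~(3) and~(4) now follow from Theorem~\ref{analytic}.\qed

\subsection{Proof of Theorem~\ref{testing}}

\noindent{\bf Upper bound in~\eqref{mform}.} Choose $\alpha_K\in\,]0,1[$ for each $K\in\mathfrak K$. On $\cW_T^{K,\epsilon}$, bound the summand in~\eqref{MT} by $\e^{\alpha_KsT}\PP(w)^{1-\alpha_K}\wP(w)^{\alpha_K}$. Apply~\eqref{upper} with $\psi=0$, let $\epsilon\downarrow0$, and then optimize over the $\alpha_K$.

\medskip\noindent{\bf Lower bound in~\eqref{mform}.} Let $K\in\mathfrak K$ arise from the admissible sequence $(\kappa_1,\dots,\kappa_l)$. By the minimax theorem for finitely many convex functions, there is a probability vector $(q_1,\dots,q_l)$ such that
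\[
G(\alpha)=\alpha s+\sum_iq_ie_{\kappa_i}(\alpha)\qquad\text{satisfies}\qquad\inf_{]0,1[}G=\inf_{\alpha\in]0,1[}\Big(\alpha s+\max_{\kappa\in K}e_\kappa(\alpha)\Big).
\]
For $\mathbf r=(r_i)\in\prod_i\cS_{\kappa_i}[\lfloor q_iT\rfloor+1]$, put
\[
a(\mathbf r)=\prod_i\|g^1_{\kappa_i}(r_i)\|,\qquad b(\mathbf r)=\e^{sT}\prod_i\|g^2_{\kappa_i}(r_i)\|.
\]
Proposition~\ref{glue} glues the $r_i$ into a word of length between $T$ and $T+C$. By~\eqref{compare}, its prefix $w$ of length $T$ satisfies $\PP(w)\ge c\,a(\mathbf r)$ and $\e^{sT}\wP(w)\ge c\,b(\mathbf r)$. The map $\mathbf r\mapsto w$ has fibers of bounded size, because there are boundedly many choices for the deleted suffix and for the lengths of the factors. Hence $M_T(s)\ge c\sum_{\mathbf r}\min(a,b)$.

By~\eqref{window}, $T^{-1}\log\sum_{\mathbf r}a^{1-\alpha}b^\alpha\to G(\alpha)$ on $]0,1[$. Since $G$ is differentiable, the exponential Chebyshev inequality shows that $T^{-1}\log(b/a)\to G'(\alpha)$ in probability under the law proportional to $a^{1-\alpha}b^\alpha$. From
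\[
\min(a,b)=a^{1-\alpha}b^\alpha\min\big((b/a)^{-\alpha},(b/a)^{1-\alpha}\big)
\]
we deduce
\[
\liminf_{T\to\infty}\tfrac1T\log M_T(s)\ge G(\alpha)-\max\big(\alpha G'(\alpha),(\alpha-1)G'(\alpha)\big).
\]
If $G'$ has a zero, take $\alpha$ there. If $G'>0$ everywhere, let $\alpha\downarrow0$. If $G'<0$ everywhere, let $\alpha\uparrow1$. As $G'$ is non-decreasing, the last term tends to $0$ in each case. The lower limit is therefore at least $\inf G$, and~\eqref{mform} follows.

\medskip\noindent{\bf Error exponents.} The identity $\underline c=\overline c=m(0)$ is the case $s=0$. Let $h_0=\inf\{m(s)-s\mid m(s)<-r\}$. If $m(s)<-r$, the minimizers in~\eqref{MT} satisfy $\PP(\cT_T^c)\le M_T(s)$ and $\wP(\cT_T)\le\e^{-sT}M_T(s)$. So $\overline h(r)\le h_0$.

If $m<-r$ everywhere, then $h_0=-\infty$ and we are done. Otherwise $m$ takes every value in $]-\infty,-r[$, because it is $1$-Lipschitz and $m(s)\le s$. Given tests with $\limsup T^{-1}\log\PP(\cT_T^c)<-r$, choose $s$ such that $m(s)$ lies strictly between these two numbers. The inequality $\PP(\cT_T^c)+\e^{sT}\wP(\cT_T)\ge M_T(s)$ then gives
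\[
\liminf_{T\to\infty}\tfrac1T\log\wP(\cT_T)\ge m(s)-s\ge h_0.
\]
Thus $\underline h(r)\ge h_0$.\qed

\subsection{Proof of Theorem~\ref{LDP}}

The first lemma concerns $\PP$ alone. For irreducible $\Phi$ it is known; see~\cite{Fe1,BCJP}.

\begin{lemma}\label{SLD}
If $\PP$ is ergodic, there are $\tau$ and $c>0$ such that for all $u,v\in\fin$ some $\xi$ with $|\xi|\le\tau$ satisfies $\PP(u\xi v)\ge c\,\PP(u)\PP(v)$.
\end{lemma}

\begin{proof}
We have $\sum_{\xi\in\Omega_t}\PP(u\xi v)=\tr(\rho\,\Phi_u\Phi^t\Phi_v[\one])$. By ergodicity, the Ces\`aro means of these numbers tend to $\PP(u)\PP(v)$. The Ces\`aro means of $\Phi^t$ are bounded, and by the Cayley--Hamilton theorem any limit point has the form $\sum_{t=0}^\tau b_t\Phi^t$. Hence $\PP(u)\PP(v)=\sum_{|\xi|\le\tau}b_{|\xi|}\PP(u\xi v)$.
\end{proof}

\begin{lemma}\label{slide}
Under Assumption~{\rm(E)}, for all $x\in\rr$ and $T\ge1$,
\[
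\PP(\sigma_T\le x)\,\PP(\sigma_T\ge x)\le CT\,\PP(|\sigma_T-x|\le\Delta).
\]
\end{lemma}

\begin{proof}
Since $\sigma\circ\Theta=-\sigma$, we also have $|\sigma(aw)-\sigma(w)|\le\Delta$ when $\PP(aw)>0$. Hence $|\sigma_T\circ\phi-\sigma_T|\le2\Delta$ almost surely.

Join every pair $u,v\in\Omega_T$ with $\sigma(u)\le x\le\sigma(v)$ by Lemma~\ref{SLD}. A point of $\Omega$ lies in at most $\tau+1$ of the resulting cylinders. So their union has probability at least $c\,\PP(\sigma_T\le x)\PP(\sigma_T\ge x)$. On this union, the sequence $\sigma_T\circ\phi^i$, $0\le i\le T+\tau$, passes from at most $x$ to at least $x$ in steps of size at most $2\Delta$. It therefore comes within $\Delta$ of $x$. The invariance of $\PP$ completes the proof.
\end{proof}

As in~\cite{CJPS}, we use Ruelle--Lanford functions. Let
\[
I_-(s)=-\lim_{\epsilon\downarrow0}\limsup_{T\to\infty}\tfrac1T\log\PP(|\sigma_T/T-s|<\epsilon),
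\]
and define $I_+\ge I_-$ in the same way with $\liminf$. Since $|\sigma_T|\le\Delta T$, the LDP holds as soon as $I_-=I_+$, with this rate function~\cite[Theorem~4.1.11]{DZ}. The identity
\begin{equation}\label{FR}
\PP(\sigma_T=-x)=\wP(\sigma_T=x)=\e^{-x}\,\PP(\sigma_T=x)
\end{equation}
gives $I_\pm(-s)=I_\pm(s)+s$. Moreover $I_\pm(\ep)=0$, because $\sigma_T/T\to\ep$. Two cases remain.

\medskip\noindent{\bf The case $|s|<\ep$.} By~\eqref{FR}, $M_T(s)=\PP(\sigma_T\le sT)+\e^{sT}\PP(\sigma_T<-sT)$. Since $\PP(\sigma_T\ge\pm sT)\to1$, Lemma~\ref{slide} and~\eqref{FR} give $M_T(s)\le CT\,\PP(|\sigma_T-sT|\le\Delta)$ for large $T$. In the other direction, $\PP(|\sigma_T/T-s|<\epsilon)\le\e^{\epsilon T}M_T(s)$. Theorem~\ref{testing} now yields $I_\pm(s)=-m(s)$.

\medskip\noindent{\bf The case $s>\ep$.} Let $\epsilon>0$ satisfy $s-2\epsilon>\ep$. Fix $T$ and, for large $N$, put $n=\lfloor N/(T+\tau)\rfloor$. Use Lemma~\ref{SLD} to join any $n$ words $w_i\in\Omega_T$ with $\sigma(w_i)\ge T(s-\epsilon)$ into one word $W$. Then $nT\le|W|\le N$ and $\PP(W)\ge c^n\prod_i\PP(w_i)$, while $\wP(W)\le C^n\prod_i\wP(w_i)$ by~\eqref{UD}. Hence, almost surely on the cylinder of $W$,
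\[
\sigma_N\ge n\big(T(s-\epsilon)-C\big)-\Delta(N-nT)\ge N(s-2\epsilon),
\]
provided $T$ is large and then $N$ is large. A point lies in at most $(\tau+1)^n$ of these cylinders, so
\[
\PP\big(\sigma_N\ge N(s-2\epsilon)\big)\ge\Big(c\,\PP\big(\sigma_T\ge T(s-\epsilon)\big)\Big)^n,
\]
with $c$ independent of $T$. Apply Lemma~\ref{slide} at time $N$ with $x=N(s-2\epsilon)$, noting that $\PP(\sigma_N\le x)\to1$. Letting $N\to\infty$ and then $T\to\infty$, we find
\[
\liminf_{N\to\infty}\tfrac1N\log\PP(|\sigma_N/N-s|<3\epsilon)\ge\limsup_{T\to\infty}\tfrac1T\log\PP(|\sigma_T/T-s|<\epsilon).
\]
Thus $I_+(s)\le I_-(s)$.\qed

\subsection{Proof of Proposition~\ref{examples}}

The first example is in the spirit of those of~\cite[Section~7]{BM}. The second uses a rotation with exceptional Diophantine properties, as do the rotational instruments of~\cite{BCJP}.

\medskip\noindent{\bf Part (1).} Let $\cH=\cc^3$ with basis $|x\rangle$, $x\in\mathbb Z_3$. Let $\cA=\mathbb Z_3\times\{+,-\}$, $\theta(b,\pm)=(b,\mp)$ and $\rho=\one/3$. For small $\epsilon>0$ and $3q+4\epsilon=1$, define functions on $\mathbb Z_3$ by $u_+=(2q,\epsilon,\epsilon)$ and $u_-=(\epsilon,q,\epsilon)$. Set
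\begin{align*}
\Phi_{(b,+)}[X]&=\sum_xu_+(b-x)\,\langle x+1|X|x+1\rangle\,|x\rangle\langle x|,\\
\Phi_{(b,-)}[X]&=\sum_xu_-(b-x)\,\langle x|X|x\rangle\,|x+1\rangle\langle x+1|.
\end{align*}
Then $\Phi[\one]=\Phi^\ast[\one]=\one$, the map $\Phi^2$ is positivity improving, and $\Phi_a[\one],\Phi_a^\ast[\one]>0$. So $\Phi$ is irreducible and (A), (B), (E) hold.

We have $\PP=\frac13\sum_x\PP_x$ with $\PP_x(w)=\langle x|\Phi_w[\one]|x\rangle$. Likewise $\wP=\frac13\sum_x\wP_x$, where $\wP_x$ is obtained by exchanging $u_+$ and $u_-$. A word moves the hidden state by the same steps under both measures. Therefore
\[
\sum_{w\in\Omega_T}\PP_x(w)^{1-\alpha}\wP_{x+i}(w)^\alpha=H_i(\alpha)^T,\qquad H_i(\alpha)=\sum_{b,\pm}u_\pm(b)^{1-\alpha}u_\mp(b-i)^\alpha,
\]
and $e=\max_i\log H_i$ on $]0,1[$. Note that $H_2(\alpha)=H_1(1-\alpha)$. As $\epsilon\downarrow0$, we have $H_0\to0$ and $H_1(\alpha)\to2^\alpha/3$ locally uniformly on $]0,1[$, together with their derivatives. For small $\epsilon$, it follows that $e$ has a corner at $\frac12$ and that $e(\frac12)<0$. By Jensen's inequality, $\ep\ge-2e(\frac12)>0$.

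The bound $\min(\PP,\wP)\le\sum_{x,y}\min(\PP_x,\wP_y)$ gives, for small $\epsilon$,
\[
\overline c=m(0)\le\max_i\inf_{\alpha\in]0,1[}\log H_i(\alpha)<e(\tfrac12).
\]
By Theorem~\ref{LDP} and Varadhan's lemma, $e(\frac12)=-\inf_s\frac12(I(s)+I(-s))$. If $I$ were convex, this would equal $-I(0)=m(0)$. So $I$ is not convex.

\medskip\noindent{\bf Part (2).} Choose an angle $\vartheta$ such that $1$ is a limit point of $-n^{-1}\log\cos^2(n\vartheta)$. Such angles exist by Baire's theorem: for each $N$, those for which some term with $n\ge N$ is within $1/N$ of $1$ form a dense open set. Necessarily $\vartheta/\pi$ is irrational. Hence $\cos(n\vartheta)\ne0$ for all $n$, and $\cos^2(n\vartheta)\ge\frac12$ infinitely often.

Let $\cA=\{0,1,2,a,b\}$ and $\theta={\rm id}$. Build a graph from a vertex $o$ and four circuits $(x,y,z)$, where $x\in\{1,2\}$ and $\{y,z\}=\{a,b\}$. The circuit $(x,y,z)$ runs from $o$ to $o$ through three new vertices. Its four edges are labeled $x,y,z,x$, and its middle vertex carries a loop labeled $0$. Reversing all arrows gives the same graph, with $(x,a,b)$ and $(x,b,a)$ exchanged.

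Put $\cH_q=\cc^2$ at the middle vertex of $(2,b,a)$ and $\cH_q=\cc$ at all other vertices, and let $\cH=\bigoplus_q\cH_q$. For a small $\epsilon>0$, attach to each edge $\pe:q\to q'$ an operator $V_\pe:\cH_{q'}\to\cH_q$ as follows.
\begin{itemize}
\item On $(1,a,b)$, including its loop, $V_\pe=1$.
\item On $(1,b,a)$ and $(2,a,b)$, including their loops, $V_\pe=\sqrt\epsilon$.
\item On $(2,b,a)$, the four edges carry $1$, $(1,0)$, $(1,0)^{\rm t}$ and $1$, and the loop carries the rotation by $\vartheta$.
\end{itemize}
For $y\in\cA$, let $\Psi_y[X]$ be the sum of $V_\pe XV_\pe^\ast$ over the edges labeled $y$. Every non-zero vector is mapped to a non-zero vector of $\cH_o$ by some product of the $V_\pe$, and the images of $\cH_o$ under such products span $\cH$. So $\Psi=\sum_y\Psi_y$ is irreducible. By~\cite{EHK}, $\Psi[Y]=rY$ for some $r>0$ and $Y>0$. The maps
\[
\Phi_y[X]=r^{-1}Y^{-1/2}\Psi_y[Y^{1/2}XY^{1/2}]Y^{-1/2}
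\]
form an instrument with irreducible $\Phi$, whose invariant state satisfies~(A). For $w\in\Omega_T$,
\[
\PP(w)\asymp r^{-T}\sum_{\pp\text{ labeled }w}\|V_\pp\|^2,
\]
where $V_\pp$ is the product of the $V_\pe$ along the path $\pp$. No $V_\pp$ vanishes, so~(B) follows from the symmetry of the graph.

Let $T\ge3$, and suppose that $w\in\Omega_T$ has positive probability and contains a letter $1$ or $2$. Then $w$ determines its path, except possibly for the first and last edges. Each edge or its mirror image carries $\sqrt\epsilon$, and all $\|V_\pe\|\le1$. Hence $\PP(w)\wP(w)\le Cr^{-2T}\epsilon^T$. The words of this kind with $\sigma(w)\le\frac32T$ thus have total probability at most
\[
C\,5^T\,r^{-T}\,(\epsilon\,\e^{3/2})^{T/2}\le C(2r)^{-T},
\]
once $\epsilon$ is small enough. We also take $\epsilon<\e^{-2}$.

The other words of positive probability are $0^T$, the words $y0^{T-1}$ and $0^{T-1}y$ with $y\in\{a,b\}$, and $a0^nb$ and $b0^na$ with $n=T-2$. All of them except $b0^na$ have probability $\asymp r^{-T}$. So $\sigma=O(1)$ on these words, apart from
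\[
\sigma(a0^nb)=-\sigma(b0^na)=-\log\big(\cos^2(n\vartheta)+\epsilon^n\big)+O(1).
\]
By the choice of $\vartheta$,
\begin{align*}
\limsup_{T\to\infty}\tfrac1T\log\PP\big(\sigma_T/T\in[\tfrac34,\tfrac54]\big)&\ge-\log r,\\
\liminf_{T\to\infty}\tfrac1T\log\PP\big(\sigma_T/T\in\,]\tfrac12,\tfrac32[\big)&\le-\log r-\log2.
\end{align*}
The closed interval is contained in the open one, so no LDP can hold.\qed

\end{document}
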